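\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{A short proof of the tower bounds\\ for the numbers-on-foreheads game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
How large must the entries of a random increasing sequence of $n$ natural
numbers be, if any two subsequences of equal length are to be within total
variation distance $\epsilon$ of each other?

Jakobsen proved that the answer is a tower of $n-2$ twos with
$\Theta(1/\epsilon)$ on top. We give a short, self-contained proof of both
halves of this theorem. Once ties are allowed in the sequence, the lower bound
follows by induction from a union bound over two events. The construction
iterates one step that needs no auxiliary hypotheses, and the constant it puts
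on top of the tower does not depend on $n$.

\section{Introduction}

A dealer writes distinct numbers from $\{1,\dots,N\}$ on the foreheads of $n$
gamblers. Each gambler looks at the other $n-1$ numbers and names two ranks. He
collects a dollar if his own number has the first rank, and pays a dollar if it
has the second. How well can the dealer hide the ranks?

This game is due to Jakobsen~\cite{Jak}. The dealer needs a random sequence
$X_1<\dots<X_n$ whose subsequences reveal almost nothing about the positions
they came from. Jakobsen, S{\o}rensen and Conitzer~\cite{JSC} use such
sequences to schedule the moves of an extensive-form game so that a clock tells
the players almost nothing. Let $N(n,\epsilon)$ be the least $N$ for which the
sequence can be chosen in $\{1,\dots,N\}$ with all subsequences of equal length
within total variation distance $\epsilon$. The main theorem of~\cite{Jak} is
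that $N(n,\epsilon)=\exp_2^{n-2}(\Theta(1/\epsilon))$ for fixed $n$ and small
$\epsilon$. We prove it in the form
\[
\exp_2^{n-2}\Bigl(\frac{2^{-n}}{\epsilon}\Bigr)<N(n,\epsilon)\leq
\exp_2^{n-2}\Bigl(\frac{24}{\epsilon}\Bigr)
\qquad(n\geq2,\ 0<\epsilon\leq2^{-n}).
\]
As in~\cite{Jak}, the lower bound uses only the subsequences of length $n-1$,
and it holds for real numbers spaced at least one apart. For $n\geq4$ the
constant $2^{-n}$ improves on the constant $(18^{n-3}(n-2)!)^{-1}$ obtained
there. For $n\leq 3$ the explicit constants in~\cite{Jak} are better than ours.

Jakobsen's lower bound passes from $X$ to one of the two shorter sequences
$\log(X_i-X_1)$ and $\log(X_n-X_i)$. Most of his work goes into making one of
them well spaced. He shows that with high probability the gaps of $X$ grow or
shrink geometrically, conditions on one of these two events, and estimates the
cost of conditioning. Gravin, Sun and Tang~\cite{GST} later obtained an
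iterated-logarithm advantage in a closely related die guessing game, also by
way of monotone and geometrically growing gaps. We use Jakobsen's two
sequences, rounded to integers, but we do not ask that either be well spaced.
Instead we allow ties and bound the probability that the sequence is not
constant. If $X$ is not constant, then one of the two shorter sequences is not
constant, and this is the whole induction step. (Replacing a pair of numbers by
a binary position is an old way to gain a logarithm; see for
example~\cite{CV}.)

Our construction starts from Jakobsen's examples for $n=2$ and $n=3$, and
follows his idea of using the entries of one sequence as exponents for the
next. He uses them to choose the gaps between consecutive entries. Deleting an
entry then merges two gaps, and his induction carries an extra spacing
condition to control this. We choose the distances from the \emph{first} entry
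instead. Deleting any other entry then just deletes a distance, and subsets of
all sizes can be treated at once. We also use a large base for the powers, as
in~\cite{GST}. The tower in that paper has order $1/\epsilon$ on every level,
which amounts to an extra factor $\log(1/\epsilon)$ on top; starting the
recursion at $n=3$ avoids this loss.

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$ and $\exp_2(x)=2^x$, and logarithms are to base
$2$. For an integer $t\geq0$, let $\ell(t)$ be the number of binary digits of
$t$, so $\ell(0)=0$ and $\ell(t)=\lfloor\log t\rfloor+1$ for $t\geq1$. A
superscript on $\exp_2$, $\log$ or $\ell$ denotes iteration, the zeroth iterate
being the identity. Inequalities between random variables are meant to hold
with probability one.

The \emph{total variation distance} is
$\delta(A,B)=\sup_E|\Pr(A\in E)-\Pr(B\in E)|$. For discrete variables it equals
$\frac12\sum_y|\Pr(A=y)-\Pr(B=y)|$. If $X=(X_1,\dots,X_n)$ and $I\subseteq[n]$,
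then $X_I$ is the tuple of the $X_i$ with $i\in I$, in order of index, and
$X_{-i}=X_{[n]\setminus\{i\}}$. Following~\cite{Jak}, $X$ has
\emph{$\epsilon$-indistinguishable $m$-subsets} if
$\delta(X_I,X_J)\leq\epsilon$ whenever $|I|=|J|=m$, and
\emph{$\epsilon$-indistinguishable subsets} if this holds for every $m$.

\subsection{Paper outline}

Section~\ref{sec:game} relates the game to total variation distance; it is used
only for Corollary~\ref{coro:game}. Section~\ref{sec:props} lists four standard
facts about this distance. The upper bound is proved in
Section~\ref{sec:construction} and the lower bound in Section~\ref{sec:lower}.
Neither proof depends on the other, or on any result from the papers cited
above.

\section{The game and total variation distance}\label{sec:game}

For a single gambler the game is as follows (Game~1 of~\cite{Jak}). Dealer draws
integers $1\leq X_1<\dots<X_n\leq N$ from a distribution of her choice. Gambler
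is shown $X_{-h}$, where $h$ is uniform on $[n]$ and independent of $X$, and
names $i,j\in[n]$. His payoff is $\mathbf 1_{h=i}-\mathbf 1_{h=j}$. Let $G(X)$ be
his expected payoff when he plays a best response to the distribution of $X$.
The value $v(n,N)$ of the game is the minimum of $G(X)$ over Dealer's
distributions.

\begin{prop}\label{prop:game}
If $\eta=\max_{i,j}\delta(X_{-i},X_{-j})$, then $2\eta/n\leq G(X)\leq2\eta$.
\end{prop}
\begin{proof}
Put $p_i(y)=\Pr(X_{-i}=y)$. On seeing $y$, Gambler does best to name a most
likely and a least likely rank, so
$nG(X)=\sum_y(\max_ip_i(y)-\min_ip_i(y))$. Each summand is at least
$|p_i(y)-p_j(y)|$ for any $i,j$, and at most $\sum_{i<n}|p_i(y)-p_{i+1}(y)|$.
Summing over $y$ gives $2\eta\leq nG(X)\leq2(n-1)\eta$.
\end{proof}

\section{Properties of total variation distance}\label{sec:props}

Besides the triangle inequality, which is immediate from the definition, we
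need the following three facts.

\begin{prop}\label{prop:tv}
Let $A$ and $B$ be random variables, and let $R$ be a discrete random variable.
\begin{enumerate}
\item[(a)] If the conditional distributions of $A$ and $B$ given $R=r$ are
within distance $\eta$ for every $r$, then $\delta(A,B)\leq\eta$.
\item[(b)] If $R$ is independent of $A$ and of $B$, then
$\delta(f(A,R),f(B,R))\leq\delta(A,B)$ for every measurable function $f$.
\item[(c)] Let $U$ be uniform on a box in $\mathbb Z^d$, that is, a product of
intervals containing $L_1,\dots,L_d$ integers. Then
$\delta(U,U+z)\leq\sum_j|z_j|/L_j$ for every $z\in\mathbb Z^d$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), average $\Pr(A\in E\mid R=r)-\Pr(B\in E\mid R=r)$ over $r$. For (b),
note that $f(a,r)\in E$ is a condition on $a$ alone once $r$ is fixed, and apply
(a). In (c), the two variables are uniform on sets of the same size, so their
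distance is the probability that $U+z$ lies outside the box. Coordinate $j$
leaves its interval with probability at most $|z_j|/L_j$.
\end{proof}

\section{Construction}\label{sec:construction}

We begin with three numbers. They form an arithmetic progression whose
difference is a random power of two, as in~\cite{Jak}.

\begin{prop}\label{prop:three}
For every integer $k\geq1$ there are random integers
$1\leq X_1<X_2<X_3\leq8^k$ with $\frac2k$-indistinguishable subsets.
\end{prop}
\begin{proof}
Take independent $U$ and $T$, uniform on $[4^k]$ and $[k]$ respectively, and let
\[
X=(U,\ U+2^T,\ U+2^{T+1}).
\]
Then $X_3\leq4^k+2^{k+1}\leq8^k$. The pairs $(X_1,X_2)$, $(X_1,X_3)$ and
$(X_2,X_3)$ are the images under $(u,t)\mapsto(u,u+2^t)$ of
\[
(U,T),\qquad(U,T+1)\qquad\text{and}\qquad(U+2^T,T).
\]
By Proposition~\ref{prop:tv}(c), adding $1$ to $T$ moves its distribution by at
most $1/k$. Given $T$, adding $2^T$ or $2^{T+1}$ to $U$ moves its distribution
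by at most $2^{k+1}/4^k\leq1/k$. Hence every pair is within $1/k$ of
$(X_1,X_2)$, and every single entry is within $1/k$ of $X_1$. The triangle
inequality finishes the proof.
\end{proof}

The next lemma adds one entry at the price of one exponentiation.

\begin{lemm}\label{lemm:step}
Let $N\geq3$ be an integer, and let $1\leq X_1<\dots<X_n\leq N$ be random
integers with $\epsilon$-indistinguishable subsets. Then there are random
integers $1\leq Y_0<Y_1<\dots<Y_n\leq N^{N+2}$ with
$\bigl(\epsilon+\frac4{N-1}\bigr)$-indistinguishable subsets.
\end{lemm}
\begin{proof}
For $t\in[N+1]$, let $V_t$ be uniform on the $N^t$ integers in $(N^t,2N^t]$,
with the $V_t$ independent of each other and of $X$. Set
\[
Y_0=V_{N+1},\qquad Y_i=V_{N+1}+V_{X_i}\quad(i\in[n]).
\]
Since $0<V_1<\dots<V_{N+1}$, this sequence is strictly increasing, and
$Y_n\leq2N^{N+1}+2N^N\leq N^{N+2}$.

For $I=\{i_1<\dots<i_m\}\subseteq\{0,\dots,n\}$, let $I^*=\{0,i_2,\dots,i_m\}$.
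We claim that
\begin{equation}\label{eq:first}
\delta(Y_I,Y_{I^*})\leq\frac2{N-1}.
\end{equation}
We may assume $i_1\neq0$. Encode a tuple by its first entry, followed by the
distances from that entry to the others. The codes of $Y_{I^*}$ and $Y_I$ are
\[
A=(V_{N+1},V_{X_{i_2}},\dots,V_{X_{i_m}})\qquad\text{and}\qquad
A+(w,-w,\dots,-w),
\]
where $w=V_s$ and $s=X_{i_1}$. Condition on $X$ and $w$. Then $A$ is uniform on
a box whose side lengths are distinct powers $N^t$ with $t>s$, while
$w\leq2N^s$. By Proposition~\ref{prop:tv}(c), the two codes are within distance
$2(N^{-1}+N^{-2}+\cdots)=2/(N-1)$. Parts (a) and (b) of that proposition now
give~\eqref{eq:first}.

Let $J=\{j_1<\dots<j_m\}$ be another index set of size $m$. The tuples $Y_{I^*}$
and $Y_{J^*}$ arise from $(X_{i_2},\dots,X_{i_m})$ and $(X_{j_2},\dots,X_{j_m})$
by the same map, which uses only the independent randomness
$(V_1,\dots,V_{N+1})$. So $\delta(Y_{I^*},Y_{J^*})\leq\epsilon$ by
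Proposition~\ref{prop:tv}(b). Applying~\eqref{eq:first} to both $I$ and $J$ gives
$\delta(Y_I,Y_J)\leq\epsilon+4/(N-1)$.
\end{proof}

\begin{theo}\label{theo:upper}
For all $n\geq2$ and $0<\epsilon\leq1$ there are random integers
$1\leq X_1<\dots<X_n\leq\exp_2^{n-2}(24/\epsilon)$ with
$\epsilon$-indistinguishable subsets.
\end{theo}
\begin{proof}
Let $k=\lceil3/\epsilon\rceil$, so that $3\leq k\leq4/\epsilon$. For $n=2$, take
$X_1$ uniform on $[k]$ and $X_2=X_1+1$.

For $n\geq3$, start with Proposition~\ref{prop:three} and apply
Lemma~\ref{lemm:step} $n-3$ times. The successive ranges are $N_3=8^k$ and
$N_{j+1}=N_j^{N_j+2}$. The numbers $N_j-1$ at least double at each step, so the
total error is at most
\[
\frac2k+\sum_{j\geq3}\frac4{N_j-1}\leq\frac2k+\frac8{8^k-1}\leq\frac3k
\leq\epsilon.
\]
Since $N_j\geq16$ we have $\log N_j\leq N_j/4$, and therefore
$\log(N_{j+1}^2)=(2N_j+4)\log N_j\leq N_j^2$. Starting from $N_3^2=2^{6k}$, this
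gives $N_n\leq N_n^2\leq\exp_2^{n-2}(6k)\leq\exp_2^{n-2}(24/\epsilon)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In the following lemma the entries may be equal. It says that a monotone
sequence with indistinguishable subsets and a small range is usually constant.

\begin{lemm}\label{lemm:ties}
Let $n\geq2$ and $N\geq0$ be integers, and let
$0\leq X_1\leq\dots\leq X_n\leq N$ be random integers with
$\epsilon$-indistinguishable $(n-1)$-subsets. Then
\[
\Pr(X_1<X_n)\leq2^{n-2}\,\epsilon\,\ell^{n-2}(N).
\]
\end{lemm}
\begin{proof}
We use induction on $n$. For $n=2$,
\[
\Pr(X_1<X_2)\leq\sum_{t=1}^N\Pr(X_1<t\leq X_2)
=\sum_{t=1}^N\bigl(\Pr(X_2\geq t)-\Pr(X_1\geq t)\bigr)\leq\epsilon N.
\]
For $n\geq3$, define two sequences of length $n-1$ by
\[
Y_i=\ell(X_{i+1}-X_1),\qquad Z_i=\ell(X_n-X_{n-i})\qquad(i\in[n-1]).
\]
Both are nondecreasing, with values in $\{0,\dots,\ell(N)\}$. We obtain $Y_{-i}$
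from $X_{-(i+1)}$ by taking the distances from the first entry to the others and
applying $\ell$. This map does not depend on $i$, so $Y$ has
$\epsilon$-indistinguishable $(n-2)$-subsets by Proposition~\ref{prop:tv}(b). The
same holds for $Z$, since $Z_{-i}$ is obtained from $X_{-(n-i)}$ by taking the
distances from the last entry.

Suppose that $X_1<X_n$. The gaps $X_2-X_1$ and $X_n-X_{n-1}$ add up to at most
$X_n-X_1$. One of them is therefore at most half of $X_n-X_1$, and so has fewer
binary digits. In other words, $Y_1<Y_{n-1}$ or $Z_1<Z_{n-1}$. By the induction
hypothesis,
\[
\Pr(X_1<X_n)\leq\Pr(Y_1<Y_{n-1})+\Pr(Z_1<Z_{n-1})
\leq2\cdot2^{n-3}\,\epsilon\,\ell^{n-3}(\ell(N)).\qedhere
\]
\end{proof}

It remains to replace $\ell$ by $\log$.

\begin{theo}\label{theo:lower}
Let $n\geq2$ and $0<\epsilon\leq2^{-n}$. Suppose that the real random variables
$X_1,\dots,X_n$ satisfy $X_1\geq0$ and $X_{i+1}\geq X_i+1$ for $i\in[n-1]$, and
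have $\epsilon$-indistinguishable $(n-1)$-subsets. Then
$X_n>\exp_2^{n-2}(2^{-n}/\epsilon)$ with positive probability.
\end{theo}
\begin{proof}
Put $r=2^{-n}/\epsilon\geq1$ and suppose that $X_n\leq\exp_2^{n-2}(r)$. By
Proposition~\ref{prop:tv}(b), Lemma~\ref{lemm:ties} applies to the integers
$\lfloor X_i\rfloor$, with $N=\lfloor\exp_2^{n-2}(r)\rfloor$. If $y\geq1$ and
$t\leq2^y+2$, then $t\leq2^{y+1}$ and so $\ell(t)\leq y+2$. Using this $n-2$
times gives $\ell^{n-2}(N)\leq r+2\leq3r$. Hence
\[
1=\Pr(\lfloor X_1\rfloor<\lfloor X_n\rfloor)\leq2^{n-2}\epsilon\cdot3r=\tfrac34,
\]
a contradiction.
\end{proof}

\begin{coro}\label{coro:main}
For $n\geq2$ and $0<\epsilon\leq2^{-n}$,
\[
\exp_2^{n-2}(2^{-n}/\epsilon)<N(n,\epsilon)\leq\exp_2^{n-2}(24/\epsilon).
\]
The same bounds hold if only the $(n-1)$-subsets are required to be
$\epsilon$-indistinguishable.
\end{coro}
\begin{proof}
Combine Theorems~\ref{theo:upper} and~\ref{theo:lower}.
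\end{proof}

\begin{coro}\label{coro:game}
For $n\geq2$ and $N\geq\exp_2^{n-2}(24)$, the value of the game satisfies
\[
\frac{2^{1-n}}{n\log^{n-2}N}\leq v(n,N)\leq\frac{48}{\log^{n-2}N}.
\]
\end{coro}
\begin{proof}
Let $L=\log^{n-2}N\geq24$, and let $\eta$ be as in Proposition~\ref{prop:game}.
By Theorem~\ref{theo:upper}, Dealer has a distribution with $\eta\leq24/L$. By
Theorem~\ref{theo:lower} with $\epsilon=2^{-n}/L$, each of her distributions has
$\eta>2^{-n}/L$. Now apply Proposition~\ref{prop:game}.
\end{proof}

\section{Conclusion}

Both halves of Jakobsen's theorem come from measuring distances to an end of the
sequence. Exponentiating adds an entry (Lemma~\ref{lemm:step}), and taking
logarithms removes one (Lemma~\ref{lemm:ties}). The errors in the first
operation are summable, which is why the constant in the upper bound is
absolute. The second operation costs a factor $2$ each time, because either end
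may be the useful one. We do not know whether the resulting factor $2^{-n}$ can
be replaced by an absolute constant when $\epsilon$ is small in terms of $n$.

\end{document}
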